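\documentclass[leqno,twoside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The optimal rigidity constant in the plane]
{On the optimal constant in the geometric rigidity estimate in the
plane:\\ a proof by large translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Lewicka and
M\"uller that the best constant in the geometric rigidity estimate on
$\R^2$ is $\sqrt2$. We integrate by parts on the differences
$u(\cdot+h)-u$ and let $h$ tend to infinity. No auxiliary equation is
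solved, and neither harmonic functions nor the Fourier transform are
used. Optimality follows from one explicit radial deformation. We also
recover the description of all optimal deformations.
\end{abstract}

\maketitle

\section{Introduction and the main results}

The subject of this note is the best constant in the rigidity estimate
of Friesecke, James and M\"uller \cite{FJM}, when the domain is the
entire plane.

On a bounded, connected, Lipschitz domain $\Omega\subset\R^n$, that
estimate provides a constant $C(\Omega)$ such that every
$u\in W^{1,2}(\Omega,\R^n)$ obeys:
\begin{equation*}
\min_{R\in SO(n)}\|\nabla u-R\|_{L^2(\Omega)}
\leq C(\Omega)\,\|\dist(\nabla u,SO(n))\|_{L^2(\Omega)}.
\end{equation*}
Matrices are measured in the Frobenius norm, and from now on
$\|\cdot\|$ is the norm of $L^2(\R^2)$. Consider the deformations of
the plane with finite energy:
\begin{equation*}
\mathcal{A}=\big\{u\in W^{1,2}_{loc}(\R^2,\R^2);~~
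\dist(\nabla u,SO(2))\in L^2(\R^2)\big\},
\end{equation*}
and the associated best constant:
\begin{equation*}
\kappa_{nl}(\R^2)=\sup\Big\{\min_{R\in SO(2)}
\frac{\|\nabla u-R\|}{\|\dist(\nabla u,SO(2))\|};~~
u\in\mathcal{A},~\|\dist(\nabla u,SO(2))\|\neq0\Big\}.
\end{equation*}
Our aim is a simpler proof of the following result of Lewicka and
M\"uller \cite[Theorem 1.5]{LM}:

\begin{theorem}\label{th_main}
For each $u\in\mathcal{A}$ there is exactly one $R_0\in SO(2)$ with
$\nabla u-R_0\in L^2(\R^2)$, and this rotation satisfies:
\begin{equation}\label{rigid}
\|\nabla u-R_0\|\leq\sqrt2\,\|\dist(\nabla u,SO(2))\|.
\end{equation}
The constant cannot be lowered, so that $\kappa_{nl}(\R^2)=\sqrt2$.
\end{theorem}

The argument also gives the two companion results
\cite[Theorems 1.6 and 1.7]{LM}, the first one now with an explicit
formula:

\begin{theorem}\label{th_attain}
Given $R_0\in SO(2)$, the deformation
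$u(x)=R_0\big(x-2x/\max\{1,|x|^2\}\big)$ belongs to $\mathcal{A}$, has
nonzero energy, and satisfies:
\begin{equation}\label{attain}
\min_{R\in SO(2)}\|\nabla u-R\|=\|\nabla u-R_0\|
=\sqrt2\,\|\dist(\nabla u,SO(2))\|.
\end{equation}
\end{theorem}

\begin{theorem}\label{th_all}
Let $R_0\in SO(2)$. A map $u\in W^{1,2}_{loc}(\R^2,\R^2)$ belongs to
$\mathcal{A}$ and satisfies \eqref{attain} if and only if, for some
real valued $\alpha,a,b\in L^2(\R^2)$:
\begin{equation}\label{form}
\nabla u=R_0\begin{bmatrix}\cos\alpha&-\sin\alpha\\
\sin\alpha&\cos\alpha\end{bmatrix}
+\begin{bmatrix}a&b\\ b&-a\end{bmatrix}.
\end{equation}
Moreover, every $\alpha\in L^2(\R^2)$ occurs in \eqref{form} for some
such $u$, $a$, $b$.
\end{theorem}

As in \cite{LM}, we split $\nabla u$ into its conformal and
anticonformal parts, and use that the two have equal $L^2$ norms when
the Jacobian integrates to zero. The difficulty is that this fact has to
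be applied to $u-R_0x$, while $R_0$ is not known in advance and $u$ has
no prescribed behaviour at infinity. In \cite{LM} it is resolved by
splitting off a harmonic part of $u$. This takes Dirichlet problems on
expanding balls, the Helmholtz decomposition, Mazur's theorem, and a
Liouville theorem in $L^2+L^\infty$. Optimal maps are then built with
the Fourier transform. That route can be shortened by quoting the $L^2$
theory of the Beurling transform \cite{AIM}, but one still constructs an
auxiliary field and applies Weyl's lemma and a Liouville theorem to the
remainder.

Here we work with the differences $u(\cdot+h)-u$ instead. Their
gradients do not see $R_0$, so we can integrate by parts before $R_0$
is found. The resulting identity yields $R_0$ when averaged in $h$, and
it yields the sharp constant when $|h|\to\infty$.

The individual devices are classical. The Jacobian of differences was
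used, for small $h$, in the regularity theorem of \v{S}ver\'ak
\cite{Sverak}. Letting a translation go to infinity is the device of
H\"ormander \cite[Theorem 1.1]{Hor}. Step 1 below uses the usual
logarithmic cutoff, and Step 2 is an elementary case of the principle
that a bounded cocycle is a coboundary. Example \ref{ex} is built from
the well known Cauchy transform of the indicator of a disc \cite{AIM}.
We are not aware of an earlier proof of Theorem \ref{th_main} along
these lines. For rigidity estimates on bounded domains, with unspecified
constants, see the recent notes \cite{Conti}, and see \cite{LLP, Borken}
for wells other than $SO(n)$. None of these works is needed in the
proofs.

\section{Preliminaries}

We identify $\R^2$ with $\C$, and write $B_r$ for the disc of radius $r$
centered at $0$. For $u=u^1+iu^2$, set:
\begin{equation*}
\partial u=\tfrac12(\partial_1u-i\partial_2u),\qquad
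\dbar u=\tfrac12(\partial_1u+i\partial_2u).
\end{equation*}
The matrix $\nabla u$ acts as
$z\mapsto(\partial u)z+(\dbar u)\bar z$. Thus $\partial u$ and $\dbar u$
represent its conformal and anticonformal parts, and expanding the
squares gives:
\begin{equation}\label{alg}
|\nabla u|^2=2|\partial u|^2+2|\dbar u|^2,\qquad
\det\nabla u=|\partial u|^2-|\dbar u|^2.
\end{equation}
Rotations are the maps $z\mapsto cz$ with $|c|=1$. For such a rotation
$R$ we get:
\begin{equation}\label{distR}
|\nabla u-R|^2=2|\partial u-c|^2+2|\dbar u|^2,
\end{equation}
and minimizing over $c$:
\begin{equation}\label{dist}
\dist^2(\nabla u,SO(2))=2\big(|\partial u|-1\big)^2+2|\dbar u|^2.
\end{equation}

We need two more facts. The first is:
\begin{equation}\label{null}
\|\partial\phi\|=\|\dbar\phi\|\qquad
\text{for all }\phi\in W^{1,2}(\R^2,\C).
\end{equation}
Indeed, for $\phi\in\mathcal{C}_c^\infty$ the function
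$\det\nabla\phi=\partial_1(\phi^1\partial_2\phi^2)
-\partial_2(\phi^1\partial_1\phi^2)$ has integral zero. So \eqref{null}
follows from \eqref{alg} and density.

The second fact concerns the differences $\delta_hf=f(\cdot+h)-f$:
\begin{equation}\label{far}
\lim_{|h|\to\infty}\|\delta_hf\|=\sqrt2\,\|f\|\qquad
\text{for all }f\in L^2(\R^2,\C).
\end{equation}
If $f$ has compact support, then $f$ and $f(\cdot+h)$ have disjoint
supports for large $|h|$, and \eqref{far} is clear. The general case
follows by density, since $\|\delta_hf\|\leq2\|f\|$.

\section{The optimal constant $\kappa_{nl}(\R^2)$: proofs of Theorems
\ref{th_main} and \ref{th_attain}, and an example}

\noindent{\bf Proof of the estimate \eqref{rigid}}

\noindent Let $u\in\mathcal{A}$, and denote $p=\partial u$,
$q=\dbar u$ and $d=\dist(\nabla u,SO(2))$. By \eqref{dist}, both $q$ and
$|p|-1$ belong to $L^2(\R^2)$.

\medskip

{\bf 1.} We claim that:
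\begin{equation}\label{key}
\|\delta_hp\|=\|\delta_hq\|\qquad\text{for all }h\in\R^2.
\end{equation}
Fix $h$ and let $v=\delta_hu$. Since $|(\nabla u)h|\leq(1+d)|h|$, the
fundamental theorem of calculus for Sobolev maps gives, for a.e.\ $x$:
\begin{equation*}
|v(x)|\leq|h|\big(1+g(x)\big),\qquad\text{where }
g(x)=\int_0^1d(x+th)\dd t\quad\text{and so}\quad\|g\|\leq\|d\|.
\end{equation*}
The compactly supported Lipschitz functions
$\eta_\epsilon(x)=\max\{0,\,1-\epsilon\log(1+|x|)\}$ increase to $1$ as
$\epsilon\downarrow0$, and they satisfy:
\begin{equation*}
|\nabla\eta_\epsilon|\leq\epsilon,\qquad
\|\nabla\eta_\epsilon\|^2
=2\pi\epsilon^2\int_0^{e^{1/\epsilon}-1}\frac{r\dd r}{(1+r)^2}
\leq2\pi\epsilon.
\end{equation*}
Apply \eqref{null} to $\phi=\eta_\epsilon v$. As
$|\partial\eta_\epsilon|=|\dbar\eta_\epsilon|
=\frac12|\nabla\eta_\epsilon|$, the product rule yields:
\begin{equation*}
\Big|\,\|\eta_\epsilon\,\delta_hp\|-\|\eta_\epsilon\,\delta_hq\|\,\Big|
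\leq\big\|\,|v|\,|\nabla\eta_\epsilon|\,\big\|
\leq|h|\big(\sqrt{2\pi\epsilon}+\epsilon\|d\|\big).
\end{equation*}
Letting $\epsilon\downarrow0$, we obtain \eqref{key} by monotone
convergence.

\medskip

{\bf 2.} We now find the rotation. By \eqref{key} we have
$\|\delta_hp\|\leq2\|q\|$ for all $h$. Substituting $x=y+h$, we get for
every $r\geq1$:
\begin{equation*}
\frac1{|B_r|}\int_{B_r}\int_{B_r}|p(x)-p(y)|^2\dd x\dd y
\leq\frac1{|B_r|}\int_{B_{2r}}\|\delta_hp\|^2\dd h\leq16\|q\|^2.
\end{equation*}
Hence some value $c_r=p(y)$ satisfies
$\|p-c_r\|_{L^2(B_r)}\leq4\|q\|$. Restricting this bound to $B_1$ shows
that the numbers $c_r$ are bounded. So $c_r\to c$ along a sequence
$r\to\infty$, and Fatou's lemma gives $p-c\in L^2(\R^2)$. Since also
$|p|-1\in L^2(\R^2)$, the constant $|c|-1$ is square integrable on the
plane. Therefore $|c|=1$.

\medskip

{\bf 3.} Write $\delta_hp=\delta_h(p-c)$ and let $|h|\to\infty$ in
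\eqref{key}. By \eqref{far}:
\begin{equation*}
\|p-c\|=\|q\|.
\end{equation*}
For the rotation $R_0z=cz$, formulas \eqref{distR} and \eqref{dist} now
give:
\begin{equation}\label{exact}
\|\nabla u-R_0\|^2=4\|q\|^2
=2\,\|\dist(\nabla u,SO(2))\|^2-4\,\big\|\,|p|-1\big\|^2.
\end{equation}
This proves \eqref{rigid}. For any other rotation $R$ we have
$\|\nabla u-R\|=\infty$, because the nonzero constant $R-R_0$ is not in
$L^2(\R^2)$. \qed

\medskip

\begin{example}\label{ex}
Consider the Lipschitz map $u(x)=x-2x/\max\{1,|x|^2\}$, that is:
\begin{equation*}
u(z)=-z\quad\text{for }|z|\leq1,\qquad\quad
u(z)=z-\frac2{\bar z}\quad\text{for }|z|\geq1.
\end{equation*}
The pair $(\partial u,\dbar u)$ equals $(-1,0)$ inside the unit disc and
$(1,2/\bar z^2)$ outside. Since $\int_{|z|>1}|z|^{-4}=\pi$, we read off
from \eqref{dist} and \eqref{distR} that:
\begin{equation*}
\|\dist(\nabla u,SO(2))\|^2=8\pi,\qquad
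\|\nabla u-\mathrm{Id}\|^2=8\pi+8\pi=16\pi.
\end{equation*}
All rotations other than $\mathrm{Id}$ are at infinite $L^2$ distance
from $\nabla u$, so \eqref{attain} holds with $R_0=\mathrm{Id}$.
Replacing $u$ by $R_0u$ and $\mathrm{Id}$ by $R_0$ changes neither of
the two norms. This proves Theorem \ref{th_attain}, and with it the
optimality of $\sqrt2$ in Theorem \ref{th_main}. \qed
\end{example}

\section{The optimal deformations: a proof of Theorem \ref{th_all} and a
remark on Korn's constant}

\noindent{\bf Proof of Theorem \ref{th_all}}

\noindent{\bf 1.} Let $R_0z=cz$. In complex notation, \eqref{form}
reads:
\begin{equation*}
\partial u=ce^{i\alpha},\qquad\dbar u=a+ib.
\end{equation*}
By \eqref{exact} and the uniqueness of the rotation in Theorem
\ref{th_main}, a map $u$ lies in $\mathcal{A}$ and satisfies
\eqref{attain} exactly when:
\begin{equation*}
\partial u-c\in L^2(\R^2),\qquad\dbar u\in L^2(\R^2),\qquad
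|\partial u|=1\ \text{ a.e.}
\end{equation*}
These conditions follow from \eqref{form}, because
$|e^{i\alpha}-1|\leq|\alpha|$. Conversely, if they hold, write
$\partial u=ce^{i\alpha}$ with $\alpha$ measurable and valued in
$(-\pi,\pi]$. Then
$|\alpha|\leq\frac\pi2|\partial u-c|\in L^2(\R^2)$, and \eqref{form}
follows.

\medskip

{\bf 2.} It remains to realize a given $\alpha\in L^2(\R^2)$. First,
the space $\{\partial\phi;~\phi\in\mathcal{C}_c^\infty(\R^2,\C)\}$ is
dense in $L^2(\R^2,\C)$. Indeed, suppose that $w\in L^2$ satisfies
$\int w\,\partial\phi=0$ for all such $\phi$. Every mollification
$w_\epsilon\in W^{1,2}(\R^2,\C)$ then has $\partial w_\epsilon=0$, and
so also $\dbar w_\epsilon=0$ by \eqref{null}. Being constant and square
integrable, $w_\epsilon$ vanishes. Thus $w=0$.

Choose now $\phi_k\in\mathcal{C}_c^\infty$ with
$\partial\phi_k\to c(e^{i\alpha}-1)$ in $L^2$. By \eqref{null} and
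\eqref{alg}, the sequence $\nabla\phi_k$ is Cauchy in $L^2$. After
subtracting from each $\phi_k$ its mean on $B_1$, the Poincar\'e
inequality gives convergence in $W^{1,2}_{loc}$ to some $v$ with
$\nabla v\in L^2(\R^2)$. The map $u(z)=cz+v(z)$ has
$\partial u=ce^{i\alpha}$ and $\dbar u\in L^2(\R^2)$, as required. \qed

\medskip

\begin{remark}
The first part of \cite{LM} treats a separate, linear problem, which is
not used above. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded,
connected, Lipschitz domain, and let $D(u)$ be the symmetric part of
$\nabla u$. The problem concerns the best constant in:
\begin{equation*}
\min_{A\in L_\Omega}\|\nabla u-A\|_{L^2(\Omega)}
\leq\kappa(\Omega)\|D(u)\|_{L^2(\Omega)},
\end{equation*}
where $u\in W^{1,2}(\Omega,\R^n)$ is tangent to $\partial\Omega$ and
$L_\Omega$ consists of the skew-symmetric gradients of affine tangent
fields. The bound $\kappa(\Omega)\geq\sqrt2$ of \cite[Theorem 1.1]{LM}
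also follows from a single test field, of the kind used in
\cite[Lemma 2.2]{LM} for Dirichlet data. Take a nonzero
$\psi\in\mathcal{C}_c^\infty(\Omega)$ and
$u=(\partial_2\psi,-\partial_1\psi,0,\ldots,0)$. Since
$\int_\Omega\nabla u=0$, the minimum above is attained at $A=0$.
Integration by parts gives:
\begin{equation*}
2\int_\Omega|D(u)|^2=\int_\Omega|\nabla u|^2
+\int_\Omega(\operatorname{div}u)^2=\int_\Omega|\nabla u|^2>0,
\end{equation*}
and the bound follows. We do not revisit the attainment of
$\kappa(\Omega)$, studied in \cite[Theorems 1.2--1.4]{LM}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin,
\emph{Elliptic partial differential equations and quasiconformal
mappings in the plane}, Princeton University Press, 2009.

\bibitem{Borken} M. Borken,
\emph{A characterization of submanifolds of $\R^{m\times n}$ satisfying
optimal rigidity estimates}, arXiv:2609.13218 (2026).

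\bibitem{Conti} S. Conti,
\emph{Lecture notes on geometric rigidity and Korn's inequality in
elasticity}, arXiv:2612.14730 (2026).

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller,
\emph{A theorem on geometric rigidity and the derivation of nonlinear
plate theory from three-dimensional elasticity},
Comm. Pure Appl. Math. {\bf 55} (2002), 1461--1506.

\bibitem{Hor} L. H\"ormander,
\emph{Estimates for translation invariant operators in $L^p$ spaces},
Acta Math. {\bf 104} (1960), 93--140.

\bibitem{LLP} X. Lamy, A. Lorent and G. Peng,
\emph{Quantitative rigidity of differential inclusions in two
dimensions}, Int. Math. Res. Not., doi:10.1093/imrn/rnad108;
arXiv:2208.08526.

\bibitem{LM} M. Lewicka and S. M\"uller,
\emph{On the optimal constants in Korn's and geometric rigidity
estimates, in bounded and unbounded domains, under Neumann boundary
conditions}, arXiv:1501.01917 (2015).

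\bibitem{Sverak} V. \v{S}ver\'ak,
\emph{On Tartar's conjecture},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 10} (1993), 405--412.

\end{thebibliography}

\end{document}
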